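\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{btthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\bC}{\mathbb C}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\bG}{\mathbb G}
\newcommand{\bK}{\mathbb K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
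\newcommand{\cX}{\mathcal X}
\newcommand{\cB}{\mathcal B}
\newcommand{\oP}{\overline P}
\newcommand{\oq}{\overline q}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\dv}{div}

\title[Sublinear characterization of semi-abelian varieties]{A sublinear effective characterization of semi-abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $k(d)$ be the number of logarithmic plurigenera needed, together with the logarithmic irregularity, to characterize semi-abelian varieties of dimension $d$. Mendes Lopes, Pardini and Tirabassi conjectured that $k(d)$ is finite. We prove that $k(d)\le\max\{6,\lfloor d/2\rfloor+1\}$, with equality for $5\le d\le 27$, and that $k(d)$ grows at least as fast as $d/\log_2\log_2 d$. Using the recent abundance and index theorems, we also prove that $k(d)=o(d)$.
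\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Chen and Hacon \cite{CH} proved that a smooth complex projective variety $X$ with $q(X)=\dim X$ and $P_1(X)=P_2(X)=1$ is birational to its Albanese variety. Thus two plurigenera are enough, whatever the dimension. In this paper we ask how many are needed for quasi-projective varieties.

Let $V$ be a smooth complex variety, written as the complement of a simple normal crossing (snc) divisor $D$ in a smooth projective variety $X$. We use the following invariants of $V$:
\begin{itemize}
\item the logarithmic irregularity $\oq(V)=h^0(X,\Omega^1_X(\log D))$;
\item the logarithmic plurigenera $\oP_j(V)=h^0(X,\omega_X(D)^{\otimes j})$;
\item the toric rank $r(V)=\oq(V)-q(X)$.
\end{itemize}
The Albanese morphism $a_V\colon V\to\Alb(V)$ is the universal morphism to a semi-abelian variety. Its target has dimension $\oq(V)$ and is an extension of $\Alb(X)$ by a torus of dimension $r(V)$. We say that $a_V$ is a \emph{WWPB equivalence} if it is an isomorphism over the complement of a closed subset of $\Alb(V)$ of codimension at least two.

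Let $k(d)$ be the least $k\ge1$ such that $a_V$ is a WWPB equivalence whenever
\[\dim V=\oq(V)=d\qquad\text{and}\qquad \oP_1(V)=\dots=\oP_k(V)=1.\]
The last condition is equivalent to $\oP_1(V)=\oP_k(V)=1$.

\begin{conjecture}[\cite{MPT}]
The number $k(d)$ is finite for every $d$.
\end{conjecture}

The non-effective statement, with all plurigenera equal to one, goes back to Kawamata \cite{Kaw}; see also \cite{FujAlb}. Mendes Lopes, Pardini and Tirabassi \cite{MPT} showed that $k(2)=3$. In arbitrary dimension, Baudin and Tirabassi proved that two plurigenera suffice when $r(V)\le1$. They also reduced the conjecture to the dominance of $a_V$, by the following result.

\begin{btthm}[\cite{BT}]
If $\dim a_V(V)=\dim V$ and $\oP_2(V)=1$, then $a_V$ is a WWPB equivalence.
\end{btthm}

Our main result settles the conjecture, and shows that $k(d)$ is neither bounded nor linear.

\begin{mainthm}\label{A}
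The following statements hold.
\begin{enumerate}
\item For every $d\ge1$,
\[k(d)\le\min\bigl\{d+1,\ \max\{6,\lfloor d/2\rfloor+1\}\bigr\}.\]
Equality holds for all $d\le27$, except possibly for $d=4$, where $k(4)\in\{4,5\}$.
\item For every $d\ge3$, we have $k(d)>d/(\lceil\log_2\log_2d\rceil+1)$.
\item We have $\lim_{d\to\infty}k(d)/d=0$.
\end{enumerate}
\end{mainthm}

The upper bounds come from two results in which $\oq(V)$ is arbitrary. The first says that the Albanese image cannot have large codimension.

\begin{mainthm}\label{B}
Let $V$ be a smooth variety with $\oP_1(V)=\oP_k(V)=1$ for some $k\ge2$. Then
\[\oq(V)-\dim a_V(V)\le\lfloor r(V)/k\rfloor.\]
This bound is attained for every value of $k$ and of $r(V)$.
\end{mainthm}

The second gives dominance from a number of plurigenera that depends only on the dimension of the fibers.

\begin{mainthm}\label{C}
There are integers $\nu(e)\ge2$, with $\nu(0)=2$ and $\nu(1)=6$, with the following property. If $V$ is a smooth variety with
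\[\dim V-\dim a_V(V)\le e\qquad\text{and}\qquad\oP_1(V)=\oP_{\nu(e)}(V)=1,\]
then $a_V$ is dominant.
\end{mainthm}

When $\oq(V)=\dim V$, the codimension of the image equals the dimension of the general fiber, so the two theorems can be combined.

\begin{maincor}\label{D}
Let $V$ be a smooth variety with $\oq(V)=\dim V$ and $\oP_1(V)=\oP_k(V)=1$. If $k\ge\nu(e)$ and $k>r(V)/(e+1)$ for some $e\ge0$, then $a_V$ is a WWPB equivalence.
\end{maincor}

Theorem \ref{C} for $e\ge2$, and hence Theorem \ref{A}(3), uses the recent theorems on abundance and on indices of Calabi--Yau pairs, recalled in Theorem \ref{recent}. Theorem \ref{A}(1) and (2), Theorem \ref{B}, and the cases $e\le1$ of Theorem \ref{C} and Corollary \ref{D} do not use them. We do not determine the exact order of growth of $k(d)$; Remark \ref{final} explains what is missing.

The paper is organized as follows. Section \ref{sec:bg} collects the results that we quote. In Section \ref{sec:codim} we prove the inequality of Theorem \ref{B}. We multiply the logarithmic volume form by real powers of the coordinates of the torus. The exponents for which it stays logarithmic form a polytope, and a connectedness argument shows that certain faces of this polytope have large dimension.

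In Section \ref{sec:fibers} we prove Theorem \ref{C}. If $a_V$ is not dominant, we find a log canonical center of small dimension over $\Alb(X)$ on which the volume form has zero residue. We then lift a pluricanonical form of bounded degree from this center. Section \ref{sec:ex} contains the examples and the proof of Theorem \ref{A}.

\subsection{Notations}
\begin{itemize}
\item Varieties are integral and quasi-projective over $\bC$. A \emph{fibration} is a projective surjective morphism of normal varieties with connected fibers.
\item The \emph{strata} of a dlt pair $(X,B)$ are its lc centers, that is, the components of the intersections of one or more components of $\lfloor B\rfloor$. The \emph{standard coefficients} are $1$ and the numbers $1-1/n$, $n\ge1$.
\item A \emph{pluriform of degree $j$} on $(X,B)$ is a rational $j$-canonical form $\tau$ with $\dv(\tau)+jB\ge0$.
\item $\Bir(X,B)$ is the group of crepant birational self-maps of $(X,B)$. Given a morphism $X\to A$, the subgroup of maps over $A$ is $\Bir(X,B/A)$.
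\end{itemize}

\section{Background and preliminary results}\label{sec:bg}

\subsection{Semi-abelian varieties and Albanese maps}\label{ss:alb}
We refer to \cite{FujAlb} and \cite[\S2.1]{BT}. Write $V=X\setminus D$ with $D=\sum D_i$, and let $a\colon X\to A=\Alb(X)$ be the Albanese morphism. Let $T$ be the kernel of $\Alb(V)\to A$, and let $M\cong\bZ^r$ be its character lattice.

Pushing out $\Alb(V)$ along $m\in M$ gives a line bundle $\mathcal L_m\in\Pic^0(A)$, and $a_V$ gives a nowhere vanishing section $x^m$ of $a^*\mathcal L_m|_V$. Its divisor on $X$ has the form
\[\dv(m)=\sum_i\langle m,v_i\rangle D_i,\qquad v_i\in M^\vee.\]
This formula defines a numerically trivial $\bR$-divisor for each $m\in M_\bR$. If $m$ is rational, then $\dv(m)\sim_\bQ a^*\alpha$ for some $\alpha\in\Pic^0(A)$.

Pullback identifies the invariant one-forms $\eta$ on $\Alb(V)$ with $H^0(X,\Omega^1_X(\log D))$. The residue of $\eta$ along $D_i$ is $\langle\eta|_T,v_i\rangle$, where $\eta|_T\in M_\bC$. Forms without residues come from $A$, so $\dv(m)\ne0$ for $m\ne0$.

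A basis of $M$ determines a compactification $Z$ of $\Alb(V)$ which is a $(\bP^1)^r$-bundle over $A$. We denote its boundary by $\Delta$.

\subsection{Vanishing and injectivity}

\begin{lemma}\label{vanishing}
Let $X\xrightarrow{g}Y\xrightarrow{p}Y'$ be morphisms of projective varieties, with $X$ smooth. Let $R+B$ be a boundary with snc support, where $R$ is reduced and $B\ge0$. Let $L$ be a divisor with $L\sim_\bQ K_X+R+B+g^*H$, where $H$ is $p$-ample.
\begin{enumerate}
\item We have $R^ip_*g_*\cO_X(L-R)=0$ for $i>0$.
\item If neither $X$ nor a stratum of $(X,B)$ is mapped into $g(R)$, then $(pg)_*\cO_X(L)\to(pg)_*\cO_R(L)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is \cite[Theorem 6.3(ii)]{Fuj11}. By part (i) of the same theorem, no associated point of $R^1g_*\cO_X(L-R)$ lies in $g(R)$. Hence $g_*\cO_X(L)\to g_*\cO_R(L)$ is surjective, and (2) follows from (1).
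\end{proof}

We also need the injectivity theorem of Esnault--Viehweg \cite{EV} and Ambro \cite{Amb14} with numerical equivalence in place of linear equivalence.

\begin{lemma}\label{injectivity}
Let $D=\sum D_i$ be an snc divisor on a smooth projective variety $X$. Let $L$ be a divisor with $L\equiv K_X+\sum b_iD_i$, where $0<b_i\le1$. If $R\ge0$ is supported on $D$, then $H^0(\cO_X(L+R))\to H^0(\cO_R(L+R))$ is surjective.
\end{lemma}

\begin{proof}
The bundle $\cO_X(L-K_X-D)$ is the canonical extension, with residues $1-b_i$, of a unitary local system $\mathbb L$ of rank one on $V=X\setminus D$ \cite{Bud}. Its logarithmic Hodge--de Rham spectral sequence degenerates at $E_1$ \cite{Tim}. So $H^1(X,\cO_X(L))\to H^{\dim X+1}(V,\mathbb L)$ is injective. This map factors through the restriction to $V$, and therefore through $H^1(X,\cO_X(L+R))$.
\end{proof}

\subsection{Generic vanishing}
For a coherent sheaf $\cF$ on an abelian variety $A$, put $V^i(\cF)=\{\alpha\in\Pic^0(A):H^i(\cF\otimes\alpha)\ne0\}$. The sheaf is GV if $\codim V^i(\cF)\ge i$ for all $i$. We use the following facts; see \cite{Hac,PS,Shi} and \cite[\S2.2]{BT}.
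\begin{enumerate}
\item[(G1)] Let $(X,B)$ be a projective lc pair, $a\colon X\to A$ a morphism, and $L$ a Cartier divisor with $L\sim_\bQ K_X+B+a^*\alpha$, where $\alpha\in\Pic^0(A)$. Then $a_*\cO_X(L)$ is GV.
\item[(G2)] If $\cF$ is GV, then $V^i(\cF)\subseteq V^0(\cF)$ for all $i$, and $V^0(\cF)\ne\emptyset$ unless $\cF=0$.
\item[(G3)] If $\cF$ is GV and $0$ is an isolated point of $V^0(\cF)$, then $\cF$ has a non-zero unipotent vector bundle as a direct summand.
\item[(G4)] In the setting of \S\ref{ss:alb}, if $\oP_1(V)=\oP_2(V)=1$, then $0$ is an isolated point of $V^0(a_*\omega_X(D))$, and $a$ is surjective.
\end{enumerate}

\subsection{Minimal models and log canonical centers}

\begin{thm}\label{mmp}
The following statements hold.
\begin{enumerate}
\item \textup{(\cite[Theorem 1.2]{HMX18}, \cite[Theorem 1.1]{HX})} Let $X\to U$ be projective and surjective, with $X$ smooth, and let $B$ be a rational boundary with snc support. Suppose that every stratum dominates $U$, and that the components of a very general fiber, with their induced boundaries, have good minimal models. Then some $(K_X+B)$-MMP over $U$ ends with a good minimal model over $U$.
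\item \textup{(\cite[Corollary 1.2]{Hu})} If $(X,B)$ is a projective lc pair and $K_X+B$ is semiample over an abelian variety, then $K_X+B$ is semiample.
\end{enumerate}
\end{thm}

Let $(X,B)$ be dlt with standard coefficients, and let $S$ be a minimal stratum. Adjunction gives a klt pair $(S,B_S)$ with standard coefficients. In even degree there is a canonical residue map $\Res_S$ on pluriforms.

\begin{thm}[{\cite[Theorem 10, Proposition 14]{Kol}}]\label{links}
Let $(X,B)$ be dlt, and let $\phi\colon X\to Y$ be a fibration such that $j(K_X+B)$ is linearly equivalent to the pullback of a Cartier divisor, with $j>0$ even. Let $S$ be a minimal stratum, and $S'$ a stratum with $\phi(S')\subseteq\phi(S)$. Then $\phi(S')=\phi(S)$. If $S'$ is also minimal, then $S$ and $S'$ are $\bP^1$-linked. The resulting birational map $S\dashrightarrow S'$ over $Y$ commutes with residues in degree $j$.
\end{thm}

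We call such a map a \emph{link}. It moves points along chains of rational curves, so it commutes with every morphism from $X$ to an abelian variety.

Let $(X,B)$ be lc with standard coefficients, and let $\pi\colon\hat X\to X$ be a log resolution. Write $K_{\hat X}+\hat B=\pi^*(K_X+B)$ and put
\begin{equation}\label{round}
\begin{aligned}
L_j&=jK_{\hat X}+j\hat B^{=1}+\lceil(j-1)\hat B^{<1}\rceil\\
&=K_{\hat X}+\hat B^{=1}+\{-(j-1)\hat B\}+(j-1)\pi^*(K_X+B).
\end{aligned}
\end{equation}
For $b<1$ we have $\lceil(j-1)b\rceil\ge\lfloor jb\rfloor$, with equality if $b$ is standard. So $L_j-\lfloor j(K_{\hat X}+\hat B)\rfloor$ is effective and exceptional, and $\pi_*\cO_{\hat X}(L_j)$ is the sheaf of pluriforms of degree $j$ on $(X,B)$.

The last two results that we quote are due to OpenAI and are available as preprints. For the first we refer to Hu--Ji--Liu \cite[Theorem 1.1]{HJL}. The second combines the index bound and the character bound of \cite{OAIa,OAIb}; see Hu--Liu--Shen \cite[Corollary 1.5]{HLS}.

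\begin{thm}\label{recent}
The following statements hold.
\begin{enumerate}
\item A projective lc pair $(F,B)$ with $K_F+B$ pseudo-effective has a good minimal model.
\item For every $e$ there is an even integer $\ell>0$ with the following property. If $(F,B)$ is a projective klt pair of dimension at most $e$, with standard coefficients and $K_F+B\sim_\bQ0$, then $\ell(K_F+B)\sim0$, and $\Bir(F,B)$ acts trivially on the pluriforms of degree $\ell$.
\end{enumerate}
\end{thm}

\section{The codimension of the Albanese image}\label{sec:codim}

Throughout this section, $\oP_1(V)=\oP_k(V)=1$ with $k\ge2$. We keep the notation of \S\ref{ss:alb} and put $c=\oq(V)-\dim a_V(V)$. Let $s$ span $H^0(X,\omega_X(D))$, and let $E\in|K_X+D|$ be its divisor. After replacing $V$ by a proper birational model, we may assume that $D+E$ has snc support. Set
\[E_m=E+\dv(m),\qquad Q=\{m\in M_\bR:E_m\ge0\}.\]
A non-zero numerically trivial divisor is not effective. Hence $Q$ is bounded, and it is a rational polytope containing $0$.

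For $m\in Q$, we call $D_i$ \emph{polar} if $D_i\not\subseteq\Supp E_m$. These are the components along which the multivalued form $x^ms$ has a pole of order one. Put
\[\Lambda(m)=\{u\in M_\bR:\langle u,v_i\rangle=0\text{ for all polar }D_i\}.\]
If $u\in\Lambda(m)$, then $m\pm\varepsilon u\in Q$ for small $\varepsilon$. We call $m$ \emph{admissible} if it is rational and $0\le E_m\le kE$. Our aim is to show that $\dim\Lambda(m)\ge c$ for every admissible $m$.

Fix an admissible $m$ and put $L=\lfloor E_m\rfloor$.

\begin{lemma}\label{isolated}
We have $h^0(\cO_X(L))=1$, and $0$ is an isolated point of $V^0(a_*\cO_X(L))$.
\end{lemma}

\begin{proof}
For $t\in[0,1]$, put $L(t)=\lfloor E_{tm}\rfloor$. Then $0\le L(t)\le kE$, so $h^0(L(t))=1$. Moreover $L(t)\equiv K_X+D-\{E_{tm}\}$, and $\{E_{tm}\}$ is supported on $D$.

Fix $t$. For $t'$ close to $t$, the divisor $R=L(t)-L(t')$ is effective and supported on $D$. Since $H^0(L(t'))=H^0(L(t))$, Lemma \ref{injectivity} gives $H^0(\cO_R(L(t)))=0$. By semicontinuity, this vanishing persists after twisting by $a^*\alpha$ with $\alpha$ near $0$. So the loci $V^0$ of $a_*\cO_X(L(t))$ and $a_*\cO_X(L(t'))$ agree near $0$.

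The germ at $0$ of this locus is thus locally constant in $t$, hence constant. For $t=0$ it is a point by (G4).
\end{proof}

For a set $J$ of indices of polar components, write $D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=X$. Define closed subsets of $M^\vee_\bR$ by
\[C=\bigcup_{D_J\ne\emptyset}\cone(v_i:i\in J),\qquad C^h=\bigcup_{a(D_J)=A}\cone(v_i:i\in J).\]

Suppose that we blow up a stratum of $(X,D)$. Then $E$ and $\dv(m)$ are replaced by their pullbacks. The vector of the exceptional divisor is the sum of the $v_i$ over the components containing the center. Since $D+E$ has snc support, the exceptional divisor is polar exactly when all these components are. So the cones are subdivided, and $C$ and $C^h$ do not change. After suitable blow-ups of strata, any given rational ray of $C$ is spanned by the vector of a polar component.

The next lemma is a variant of the Koll\'ar--Shokurov connectedness principle.

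\begin{lemma}\label{connected}
Let $\sigma\subseteq M^\vee_\bR$ be a strictly convex rational polyhedral cone. Assume that $v_i\in\sigma\setminus\{0\}$ for some polar $D_i$. After blowing up strata, the union $R'$ of all polar $D_i$ with $v_i\in\sigma\setminus\{0\}$ is connected and dominates $A$.
\end{lemma}

\begin{proof}
Choose a finite set $U\subseteq M$ which contains $0$ and generates the dual cone of $\sigma$. Put
\[h(w)=-\min_{u\in U}\langle u,w\rangle,\qquad H=\sum_ih(v_i)D_i.\]
The function $h$ is non-negative and vanishes exactly on $\sigma$. The divisors $H+\dv(u)$, for $u\in U$, are effective. By principalizing a monomial ideal through blow-ups of strata, we may assume that they have no common point. They then define a morphism $g$ from $X$ to a projective bundle over $A$, with $g^*\cO(1)=\cO_X(H)$. Since $U$ spans $M_\bR$, the preimage of the union of the coordinate hyperplanes is $D_\infty=\bigcup_{v_i\ne0}D_i$.

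Let $R\supseteq R'$ be the sum of the $D_i$ with $v_i\in\sigma\setminus\{0\}$ whose coefficient in $E_m$ is an integer. For small rational $\varepsilon>0$ and some $\alpha\in\Pic^0(A)$,
\[L\sim_\bQ K_X+R+B+\varepsilon H+a^*\alpha,\qquad B=D-\{E_m\}-R-\varepsilon H.\]
Here $B$ is a boundary with $\lfloor B\rfloor=D-D_\infty$. No stratum of $(X,B)$ lies in $D_\infty$, which contains $g^{-1}(g(R))$. Lemma \ref{vanishing} therefore gives an exact sequence
\[0\to a_*\cO_X(L-R)\to a_*\cO_X(L)\to a_*\cO_R(L)\to0.\]
The first two sheaves are GV by (G1), and hence so is the third.

Let $s_L$ be the section of $\cO_X(L)$ with divisor $L$. It is non-zero on each component of $R'$ and vanishes on the other components of $R$. Since $s_L$ spans $H^0(\cO_X(L))$, we get $H^0(\cO_X(L-R))=0$. By (G2), the twists of $a_*\cO_X(L-R)$ by line bundles near $0$ have no cohomology at all. By Lemma \ref{isolated}, it follows that $s_L|_R$ spans $H^0(\cO_R(L))$, and that $0$ is isolated in $V^0(a_*\cO_R(L))$.

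Suppose that $R'=R_1\sqcup R_2$ with $R_1,R_2$ closed and non-empty. Then $s_L$ on $R\setminus R_2$ and $0$ on $R\setminus R_1$ glue to a section of $\cO_R(L)$ which is not a multiple of $s_L|_R$. So $R'$ is connected.

By (G3), $a_*\cO_R(L)$ has a non-zero unipotent summand. This summand has a non-zero section, so it contains $s_L|_R$. Thus $s_L|_R$ is non-zero over the generic point of $A$, and $R'$ dominates $A$.
\end{proof}

\begin{proposition}\label{convex}
We have $C^h=C=\cone(v_i:D_i\text{ polar})$.
\end{proposition}

\begin{proof}
Lemma \ref{connected}, applied to a rational ray of $C$, shows that this ray lies in $C^h$. Rational points are dense in $C$, so $C=C^h$.

It remains to see that $C$ is convex. Suppose that it is not. As $C$ is a finite union of rational polyhedral cones, there are distinct rational points $w_1,w_2\in C$ such that the open segment between them misses $C$. They are linearly independent, and $\sigma=\cone(w_1,w_2)$ meets $C$ exactly in its two boundary rays.

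Blow up so that both rays are spanned by vectors of polar components, and apply Lemma \ref{connected} to $\sigma$. By connectedness, a polar component belonging to the first ray meets one belonging to the second. Then $\sigma\subseteq C$, a contradiction.
\end{proof}

\begin{corollary}\label{faces}
For every admissible $m$, we have $\dim\Lambda(m)\ge c$.
\end{corollary}

\begin{proof}
By Proposition \ref{convex}, there is a set $J$ such that the $v_i$ with $i\in J$ span a space of dimension $r-\dim\Lambda(m)$, and a component $S$ of $D_J$ dominates $A$. Evaluate the global logarithmic one-forms at a general point of $S$. The forms from $A$ have no residues, and they inject into the cotangent space of $S$. The residue map along the $D_i$ with $i\in J$ has rank $r-\dim\Lambda(m)$.

So the evaluation map has rank at least $\dim A+r-\dim\Lambda(m)$ at this point. Its generic rank, which is $\dim a_V(V)$, is at least as large.
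\end{proof}

\begin{thm}[the inequality of Theorem \ref{B}]\label{codim}
We have $kc\le r$.
\end{thm}

\begin{proof}
Let $(m_1,\dots,m_k)$ be a vertex of the non-empty rational polytope
\[\Pi_k=\{(m_1,\dots,m_k)\in Q^k:m_1+\dots+m_k=0\}.\]
Since $\sum E_{m_i}=kE$, every $m_i$ is admissible. If $u_i\in\Lambda(m_i)$ and $\sum u_i=0$, then both points $(m_i\pm\varepsilon u_i)_i$ lie in $\Pi_k$, so all $u_i$ vanish. Hence the sum of the spaces $\Lambda(m_i)$ is direct. Corollary \ref{faces} gives $kc\le\sum\dim\Lambda(m_i)\le r$.
\end{proof}

We record one more consequence for the next section.

\begin{corollary}\label{character}
If $c>0$, there is a primitive $u\in M$ such that $\Supp\dv(u)\subseteq\Supp E$, and some component of $\dv(u)$ dominates $A$.
\end{corollary}

\begin{proof}
Let $(m,-m)$ be a vertex of $\Pi_2$. As above, $\pm m$ are admissible and $\Lambda(m)\cap\Lambda(-m)=0$. Since $\Lambda(0)\ne0$ by Corollary \ref{faces}, we have $m\ne0$. Changing sign if necessary, we may assume that $m\notin\Lambda(m)$. Then $m$ is not identically zero on $C=C^h$, so $\dv(m)$ has a component dominating $A$. Since $E\ge\pm\dv(m)$, we can take for $u$ a multiple of $m$.
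\end{proof}

\section{Albanese fibers of bounded dimension}\label{sec:fibers}

In this section we prove Theorem \ref{C}. The proof has three parts:
\begin{enumerate}
\item we produce invariant pluriforms of bounded degree on klt pairs of bounded dimension over an abelian variety;
\item we lift such pluriforms from a minimal stratum of a good minimal model;
\item we construct a good minimal model with a suitable stratum.
\end{enumerate}

\subsection{Invariant pluriforms}

\begin{definition}
Consider the projective klt pairs $(F,B)$ of dimension at most $e$, with standard coefficients and $K_F+B$ semiample. Let $\nu(e)\le\infty$ be the least number such that each of them carries a non-zero $\Bir(F,B)$-invariant pluriform of positive even degree at most $\nu(e)$.
\end{definition}

We will use a theorem of Fujino and Gongyo \cite[Theorem 1.1]{FG}: if $(F,B)$ is projective and lc, and $N(K_F+B)$ is Cartier and semiample, then $\Bir(F,B)$ acts on its sections through a finite group. The proof of the next result is an equivariant version of the bound on moduli denominators by inertia characters; compare \cite{FM,OAIc,HLS}.

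\begin{proposition}\label{nu}
We have $\nu(0)=2$ and $\nu(1)=6$, and $\nu(e)$ is finite for every $e$.
\end{proposition}

\begin{proof}
The case $e=0$ is clear. Let $F$ be a curve. If $F$ is elliptic and $B=0$, then the fourth or the sixth power of the regular one-form is invariant. Otherwise $\Bir(F,B)$ is finite, and it is enough to find a pluriform on the quotient pair, which again has standard coefficients. Degree $2$ works, unless the quotient is $\bP^1$ with three marked points. In that case the orders of the points are at least $(3,3,3)$, $(2,4,4)$ or $(2,3,6)$, and degree $6$, $4$ or $6$ works. The triple $(2,3,6)$ requires degree $6$. So $\nu(1)=6$.

Now let $e$ be arbitrary, and take $\ell$ from Theorem \ref{recent}(2). Let $\phi\colon F\to Y$ be the fibration defined by $K_F+B$; we may assume $\dim Y>0$. The group $\Gamma=\Bir(F,B)$ acts on $Y$ through a finite group $\overline\Gamma\subseteq\Aut(Y)$. Put $\overline Y=Y/\overline\Gamma$.

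The pluriforms of degree $\ell$ on the generic fiber of $\phi$ form a line over $\bC(Y)$. The kernel of $\Gamma\to\overline\Gamma$ acts trivially on it, by the choice of $\ell$. By Hilbert's Theorem 90, the line has a $\Gamma$-invariant generator $\theta$. Let $\xi$ be the pullback to $Y$ of a rational top form on $\overline Y$. The canonical bundle formula \cite{Amb04} gives an equality of divisors
\[\tfrac1\ell\dv(\theta\otimes\xi^\ell)+B=\phi^*(\dv\xi+B_Y+\mathbf J_Y).\]
Here $B_Y$ is the discriminant. The moduli b-divisor $\mathbf J$ descends to a nef divisor on a model of $Y$. It depends only on the generic fiber and on $\theta$, and it commutes with finite base change.

These data are $\overline\Gamma$-invariant. So they descend to a generalized klt pair $(\overline Y,\overline B,\overline{\mathbf J})$ with ample log canonical divisor. The coefficients of $\overline B$ have the form $1-t/n$, where $t$ is a log canonical threshold and $n$ a ramification index. By \cite[Theorem 1.1]{HMX14}, they lie in a DCC set depending only on $e$.

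We claim that the coefficient $\mu$ of $\ell\overline{\mathbf J}$ along a prime divisor on a smooth model of $\overline Y$ is an integer. Take a general complete intersection curve meeting this divisor at a general point $y$. Choose a Galois cover $C$ of this curve which lifts to $Y$, and over which a log resolution of the pulled back family has semistable reduction. Let $0\in C$ lie over $y$, with ramification index $n$.

Run a relative MMP on the semistable model, giving the horizontal exceptional divisors coefficients close to $1$ (Theorem \ref{mmp}(1)). Over a neighborhood of $0$ we get a dlt pair $(\cX,\cB+\cX_0)$ with standard coefficients, where $\cB$ is horizontal, the fiber $\cX_0$ is reduced, and $K_\cX+\cB\sim_\bQ0$. Its generic fiber is crepant birational to the pulled back one. The discriminant of $(\cX,\cB)$ vanishes at $0$, and $\ell$ times the moduli part has coefficient $n\mu$ there. So $n\mu\in\bZ$, and for a local parameter $z$ at $0$ the form
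\[\Omega=z^{-n\mu}\,\theta\otimes(dz/z)^\ell\]
has divisor $-\ell(\cB+\cX_0)$ near $\cX_0$.

Choose $z$ so that a generator of the inertia group at $0$ multiplies it by a primitive $n$-th root of unity $\zeta$. This generator changes the map $C\to Y$ by an element of $\overline\Gamma$. It therefore lifts to a birational self-map $\gamma$ of $\cX$ fixing $\theta$. Then $\gamma^*\Omega=\zeta^{-n\mu}\Omega$; in particular $\gamma$ is crepant.

Let $S\subseteq\cX_0$ be a minimal stratum. Consider a monomial valuation at its generic point with rationally independent weights. Its image under $\gamma$ has log discrepancy zero and the same rational rank. By Theorem \ref{links} all minimal strata in $\cX_0$ have the same dimension, so the image is a valuation of the same kind at a minimal stratum $S'$. The isomorphism of residue fields is a birational map $S\dashrightarrow S'$ compatible with residues in even degree.

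Composing with a link gives a birational self-map of $S$ which multiplies $\Res_S\Omega$ by $\zeta^{-n\mu}$. This residue generates $\ell(K_S+B_S)$, so the map is crepant. By the choice of $\ell$ we get $\zeta^{-n\mu}=1$, that is, $\mu\in\bZ$. This proves the claim.

Thus $\ell\overline{\mathbf J}$ is nef and Cartier on a smooth model to which it descends. By \cite[Theorem 1.3]{BZ}, there is a multiple $j$ of $\ell$, depending only on $e$, such that $\lfloor j(K_{\overline Y}+\overline B+\overline{\mathbf J}_{\overline Y})\rfloor$ has a non-zero section $f\in\bC(\overline Y)$. Then $f\cdot(\theta\otimes\xi^\ell)^{j/\ell}$ is an invariant pluriform on $(F,B)$.
\end{proof}

The same bound holds over an abelian variety of any dimension.

\begin{lemma}\label{relative}
Let $(S,B)$ be a projective klt pair with standard coefficients and $K_S+B$ semiample. Let $a\colon S\to A$ be a surjective morphism to an abelian variety, with $\dim S-\dim A\le e$. Then $(S,B)$ carries a non-zero $\Bir(S,B/A)$-invariant pluriform of even degree $j$, with $2\le j\le\nu(e)$.
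\end{lemma}

\begin{proof}
Let $\phi\colon S\to Y$ be the fibration defined by $K_S+B$, and put $\Gamma=\Bir(S,B/A)$. Choose $N$ divisible by all $j\le\nu(e)$, such that $\cO_S(N(K_S+B))=\phi^*\cH$ with $\cH$ very ample.

By \cite[Theorems 0.1, 0.2 and \S4]{Amb05}, $Y$ has rational singularities, and the group $\Aut^0$ of the generic fiber of $(S,B)\to Y$ is an abelian variety acting transitively on the Albanese torsor of that fiber. The image of this group in $A_{\bC(Y)}$ comes from an abelian subvariety $A_0\subseteq A$. The general fibers of $\phi$ map onto cosets of $A_0$. So $b\colon S\to A/A_0$ factors through a rational map from $Y$, which is a morphism since $Y$ has rational singularities.

By Poincar\'e reducibility over $\bC(Y)$, there are $n>0$, a dense open $Y^\circ\subseteq Y$, and a fiberwise action of $A_0$ on $S^\circ=\phi^{-1}(Y^\circ)$ which preserves $B$ and satisfies $a(\lambda\cdot x)=a(x)+n\lambda$.

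For even $j$ with $2\le j\le\nu(e)$, let $\cE_j$ be the direct image under $b$ of the sheaf of pluriforms of degree $j$. Apply Lemma \ref{vanishing}(1) to the divisor \eqref{round} and its twists, once over $A/A_0$ and once over a point. This gives
\[H^i(A/A_0,\cE_j\otimes\alpha)=0\qquad\text{for all }i>0,\ \alpha\in\Pic^0(A/A_0).\]
A subgroup of finite index in $\Gamma$ acts trivially on $Y$ and $\cH$. The direct image on $Y$ of the pluriforms of degree $j$ has rank at most one, so this subgroup acts on it by $N$-th roots of unity. Hence $\Gamma$ acts on $\cE_j$ through a finite group, and $\cE_j^\Gamma$ is a direct summand. If it is non-zero, then it has a non-zero section, by (G2) and the constancy of the Euler characteristic. So it suffices to show that some $\cE_j^\Gamma$ is non-zero.

Fix finitely many elements of $\Gamma$ representing its action on all the $\cE_j$. Let $t\in A$ be general, and put $S_t=a^{-1}(t)$ and $S'=a^{-1}(t+A_0)$. The fiber of $\cE_j$ at the image of $t$ is the space of pluriforms of degree $j$ on $S'$. The chosen elements of $\Gamma$ act on $S'$ and on $S_t$ by crepant birational maps. The group $A_0[n]$ acts birationally on $S_t$. This action is crepant, because it fixes the base point free system coming from $H^0(Y,\cH)$.

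The fiber $S_t$ is a disjoint union of pairs as in the definition of $\nu(e)$. Take an invariant pluriform on one component, transport it to the components crepant birational to that one, and extend it by zero. We get a pluriform $\tau_t\ne0$ of even degree $j\le\nu(e)$, invariant under all crepant birational self-maps of $S_t$.

Now $S'\cap S^\circ=(A_0\times(S_t\cap S^\circ))/A_0[n]$. So restriction identifies the pluriforms on $S'\cap S^\circ$ with the $A_0[n]$-invariant pluriforms on $S_t\cap S^\circ$. Let $\tau$ correspond to $\tau_t$. By base point freeness, $\tau_t^{N/j}$ satisfies a monic homogeneous equation whose coefficients are sections of powers of $\cH$. Then $\tau^{N/j}$ satisfies the same equation, so $\tau$ is a pluriform on all of $S'$. It is determined by $\tau_t$, and is therefore $\Gamma$-invariant. Hence $\cE_j^\Gamma\ne0$.
\end{proof}

\subsection{Lifting from a minimal stratum}
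The idea of lifting invariant pluriforms from minimal lc centers comes from Fujino \cite{Fuj00} and Koll\'ar \cite{Kol}. For Calabi--Yau pairs it was made effective in \cite{FFMP}. We need it in a degree in which the log canonical divisor need not be Cartier.

\begin{proposition}\label{lifting}
Let $(X,B)$ be a projective dlt pair with $B$ reduced and $K_X+B$ semiample, and let $X\to A$ be a morphism to an abelian variety. Let $S$ be a minimal stratum, and let $\tau\ne0$ be a $\Bir(S,B_S/A)$-invariant pluriform on $(S,B_S)$ of even degree $j\ge2$. Then $\tau$ is the residue of a pluriform on $(X,B)$.
\end{proposition}

\begin{proof}
Let $\phi\colon X\to Y$ be the fibration defined by $K_X+B$, and write $\cO_X(nj(K_X+B))=\phi^*\cH$ with $\cH$ ample. Let $\eta$ be the generic point of $W=\phi(S)$.

\emph{Step 1: $\tau$ lifts over a neighborhood of $\eta$.} Let $\bK$ be the algebraic closure of $\bC(W)$ in $\bC(S)$. Choose an \'etale neighborhood $(U,\eta')\to(Y,\eta)$ with residue field $\bK$ at $\eta'$; we shrink it freely. Let $S_1,\dots,S_p$ be the components of $S\times_YU$ over $\eta'$. They correspond to the factors of $\bK\otimes_{\bC(W)}\bK$. Let $S_1$ correspond to the diagonal factor, so that it is geometrically irreducible over $\bK$.

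By Theorem \ref{links}, each $S_i$ is birational to $S_1$ over $\bK$, so it is also geometrically irreducible. Hence each $S_i\to S$ is birational, and a link between two of the $S_i$ gives a birational self-map of $S$ over $Y$ and over $A$. This map preserves the residues of the local sections of $\cH$ on $Y$. So it is crepant, and it fixes $\tau$.

The quotient of $\tau^n$ by the residue of a local generator of $\cH$ lies in $\bK^*$. We can therefore choose a generator $t$ of $\cH_U$ with $\Res_{S_1}t=\tau^n$. Using links, we get $\Res_{S_i}t=\tau^n$ for all $i$.

Let $\tilde X\to X\times_YU$ be the cyclic $\mu_n$-cover, possibly disconnected, on which $t=\theta^n$ for a pluriform $\theta$ of degree $j$. It is \'etale over the smooth locus, so it is again dlt. Let $\tilde X\to\tilde U\to U$ be the Stein factorization, so that $U=\tilde U/\mu_n$. Over $S_i$ lie $n$ minimal strata $S_{i,\zeta}$, for $\zeta\in\mu_n$, on which $\theta$ has residue $\zeta\tau$.

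Suppose that $S_{i,\zeta}$ and $S_{i',\zeta'}$ lie over the same point of $\tilde U$ above $\eta'$. Then they are linked. As before, the link gives an element of $\Bir(S,B_S/A)$. It fixes $\tau$ and matches the residues of $\theta$, so $\zeta=\zeta'$.

It follows that the point $\tilde\eta\in\tilde U$ under $S_{1,1}$ has trivial stabilizer in $\mu_n$. So $\tilde U\to U$ is \'etale at $\tilde\eta$, and $\tilde X=X\times_Y\tilde U$ over a neighborhood of $\tilde\eta$. Moreover $\theta$ has residue $\tau$ on every component of $S\times_Y\tilde U$ over $\tilde\eta$. Since $\cO_{Y,\eta}\to\cO_{\tilde U,\tilde\eta}$ is faithfully flat, $\tau$ is the residue of a pluriform defined over a Zariski neighborhood of $\eta$. We again call it $\theta$.

\emph{Step 2: $\tau$ lifts globally.} The form $\theta^n$ comes from a section of $\cH$ near $\eta$. Its restriction to $W$ is regular on the normalization of $W$, because its pullback to $S$ is $\tau^n$. If $W=Y$, then $\theta$ is already regular on $X$. So assume that $W\ne Y$.

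Take a log resolution $\pi\colon\hat X\to X$ and put $g=\phi\circ\pi$. We choose it so that $g^{-1}(W)$ is a divisor forming an snc divisor with $\hat B$, and so that some component of $\hat B^{=1}$ has center $S$. Let $R$ be the sum of the components of $\hat B^{=1}$ contained in $g^{-1}(W)$. No stratum of $\hat B^{=1}-R$ maps into $W$. Since $j\ge2$, Lemma \ref{vanishing} and \eqref{round} show that
\[H^0(\hat X,\cO_{\hat X}(L_j))\to H^0(R,\cO_R(L_j))\]
is surjective.

By Theorem \ref{links}, every stratum of $R$ maps onto $W$. Each component $R_i$ thus maps to the normalization of $W$, so $\theta^n|_{R_i}$ is a regular section of $g^*\cH|_{R_i}$. Since $L_j\ge\lfloor j(K_{\hat X}+\hat B)\rfloor$, it follows that $\theta|_{R_i}$ is a regular section of $\cO_{R_i}(L_j)$. These sections agree on the pairwise intersections, because they do so over $\eta$. They glue to a section of $\cO_R(L_j)$. Any lift of it to $\hat X$ is a pluriform on $(X,B)$ with residue $\tau$ along $S$.
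\end{proof}

\subsection{A stratum of small dimension}
We first treat morphisms to a torus. The use of power maps below imitates the use of multiplication maps on abelian varieties in \cite{Hac,PS}.

\begin{lemma}\label{torus}
Let $B$ be a reduced snc divisor on a smooth projective variety $X$. Let $g=(x_1,\dots,x_r)\colon X\to(\bP^1)^r$ be a morphism with $x_1$ non-constant, and let $\Delta$ be the toric boundary. Assume that:
\begin{enumerate}
\item $g^{-1}(\Delta)\subseteq B$, and every stratum not contained in $g^{-1}(\Delta)$ dominates $g(X)$;
\item the general fiber of $X\to g(X)$ has dimension at most $e$, and $K_X+B$ is pseudo-effective on its components.
\end{enumerate}
Then $(X,B)$ has a good minimal model. Moreover, some stratum of dimension at most $e$ lies in $\{x_1=0\}$ and is not contained in the stable base locus of $K_X+B$.
\end{lemma}

\begin{proof}
The components of the general fiber have good minimal models. This is clear if $e\le1$, and it is Theorem \ref{recent}(1) in general. For small rational $\varepsilon>0$, Theorem \ref{mmp}(1) applies to $(X,B-\varepsilon g^*\Delta)$ over $g(X)$. The resulting MMP is also a $(K_X+B)$-MMP. It ends with a dlt pair $(X',B')$ and a morphism $g'\colon X'\to(\bP^1)^r$, such that $K'=K_{X'}+B'$ is $g'$-semiample and $g'^{-1}(\Delta)\subseteq B'$.

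We show that $K'$ is nef. Let $g_n\colon X_n\to(\bP^1)^r$ be a normalized component of the base change of $g'$ by the $n$-th power map. The finite map $p\colon X_n\to X'$ is \'etale outside $B'$, so $p^*K'$ is the log canonical divisor of an lc pair. By the cone theorem \cite[Theorem 1.1]{Fuj11}, each negative extremal ray is spanned by a curve of $p^*K'$-degree at least $-2\dim X$. Such a curve is not contracted by $g_n$. Hence
\[p^*K'+2\dim X\cdot g_n^*\Delta=p^*\Bigl(K'+\frac{2\dim X}{n}\,g'^*\Delta\Bigr)\]
is nef. Now let $n\to\infty$.

Next we show that $K'$ is semiample. Let $Y$ be its ample model over $(\bP^1)^r$. Then $K'$ is the pullback of a nef and relatively ample $\bQ$-divisor $H$ on $Y$. If $\Delta_Y$ denotes the pullback of $\Delta$, then $tH+\varepsilon\Delta_Y$ is ample for all $t>0$. The lc pair $(X',B'-\varepsilon g'^*\Delta)$ makes $[Y,\omega]$ a quasi-log canonical pair, where $\omega=H-\varepsilon\Delta_Y$. Since $H$ is nef and $tH-\omega$ is ample for $t>1$, the base point free theorem \cite[Theorem 5.1]{Amb03} shows that $H$ is semiample. So $(X',B')$ is a good minimal model.

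Finally we construct a chain $X'=S_0\supset S_1\supset\cdots$. If $\dim g'(S_i)>0$, choose a coordinate $x_l$ which is non-constant on $S_i$, with $l=1$ when $i=0$. Let $S_{i+1}$ be a component of $S_i\cap\{x_l=0\}$ dominating a component of $g'(S_i)\cap\{x_l=0\}$. It is a stratum, since $\{x_l=0\}\subseteq B'$. At each step both $\dim S_i$ and $\dim g'(S_i)$ drop by one. So the chain ends with a stratum of dimension at most $e$ inside $\{x_1=0\}$.

The MMP is an isomorphism at the generic point of every stratum of $(X',B')$. As $K'$ is semiample, the corresponding stratum of $(X,B)$ is not contained in the stable base locus.
\end{proof}

\begin{thm}[Theorem \ref{C}]
If $\dim V-\dim a_V(V)\le e$ and $\oP_1(V)=\oP_{\nu(e)}(V)=1$, then $a_V$ is dominant.
\end{thm}

\begin{proof}
Suppose not. We use the notation of Section \ref{sec:codim}, and take $u$ as in Corollary \ref{character}. Let $(Z,\Delta)$ be the compactification of $\Alb(V)$ given by a basis of $M$ with first element $u$. After blowing up strata, $a_V$ extends to a morphism $g\colon X\to Z$. The form $s$ has no pole along any component of $\dv(u)$. We will find a logarithmic pluriform of degree $j\le\nu(e)$ with a pole of order $j$ along one of these components. It is not a multiple of $s^j$, which contradicts $\oP_j(V)=1$.

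Start with $B=D$. Call a stratum of $(X,B)$ \emph{good} if it dominates $g(X)$, or if it lies in $g^{-1}(\Delta)$ and dominates $A$. Since $a$ is surjective, good strata dominate $A$. If a stratum is not good, blow it up and replace $B$ by its strict transform; if it is a divisor, delete it from $B$. This lowers the number of strata, so after finitely many steps all strata are good.

These steps do not change the general fiber of $g$, on which $K_X+B$ is effective. They preserve the inclusion $g^{-1}(\Delta)\subseteq B$ over a dense open subset of $A$. Each component of $B$ is the strict transform of a component of $D$, and each pluriform on $(X,B)$ is a logarithmic pluriform on $V$.

Apply Lemma \ref{torus} to the components of a very general fiber of $a$. The function $x_1=x^u$ is non-constant on them, because $\dv(u)$ has a component dominating $A$. By Theorem \ref{mmp}, an MMP over $A$ then ends with a dlt pair $(X',B')$ such that $K_{X'}+B'$ is semiample. All strata of $(X',B')$ dominate $A$.

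Pluriforms on a very general fiber of $a$ extend to a neighborhood of it. So Lemma \ref{torus} also gives a stratum $S_0$ of $(X,B)$ with $\dim S_0-\dim A\le e$, which is not contained in the stable base locus of $K_X+B$ over $A$. It lies in a component $B_0$ of $B$ along which $x^u$ vanishes. The MMP is an isomorphism at the generic point of $S_0$. Let $S$ be a minimal stratum of $(X',B')$ contained in the transform of $S_0$.

By Lemma \ref{relative} and Proposition \ref{lifting}, there is a pluriform of degree $j\le\nu(e)$ on $(X',B')$ with non-zero residue along $S$. It is also a pluriform on $(X,B)$. Since $S$ lies in the transform of $B_0$, it has a pole of order $j$ along $B_0$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{D}]
Put $c=\oq(V)-\dim a_V(V)=\dim V-\dim a_V(V)$. Theorem \ref{codim} gives $c\le r(V)/k<e+1$. By Theorem \ref{C}, $a_V$ is dominant, so $c=0$. We conclude by the theorem of Baudin and Tirabassi stated in the introduction.
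\end{proof}

\section{Examples and the growth of \texorpdfstring{$k(d)$}{k(d)}}\label{sec:ex}

Our examples are isotrivial families over complements of hyperplane arrangements. A surface showing that $k(2)\ge3$ was first given in \cite{MPT}.

Call a smooth projective variety $F$ \emph{of type $N$} if all its plurigenera equal one, and it has an action of $\mu_N$ which is faithful on $H^0(F,\omega_F)$. There are elliptic curves of types $3$, $4$ and $6$. There are K3 surfaces of type $N$ whenever $\varphi(N)\le20$ and $N\ne60$, where $\varphi$ is Euler's function \cite{MO}. Large values of $N$ come from a well-known construction with Sylvester's sequence; see \cite{ETW} for better ones.

\begin{lemma}\label{sylvester}
For each $c\ge2$ there is a variety $F$ of dimension $c$, with $q(F)=0$, of type $N$ for some $N\ge2^{2^c}$.
\end{lemma}

\begin{proof}
Put $n_0=2$ and $n_i=n_0\cdots n_{i-1}+1$ for $1\le i\le c$. Put $n_{c+1}=N=n_0\cdots n_c$. Then $\sum_{i=0}^{c+1}1/n_i=1$ and $N\ge2^{2^c}$. Let $F_0\to\bP^c$ be the normalization of the cyclic cover $y^N=\prod l_i^{N/n_i}$, where $l_0,\dots,l_{c+1}$ are general linear forms.

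Let $\Omega$ be the generator of $\omega_{\bP^c}(c+1)$. The form $y\Omega/\prod l_i$ has neither zeros nor poles on $F_0$, and $\mu_N$ acts faithfully on it. The singularities of $F_0$ are quotient singularities, hence canonical. The direct image of $\cO_{F_0}$ on $\bP^c$ is a sum of line bundles, so $H^1(\cO_{F_0})=0$. Let $F$ be an equivariant resolution of $F_0$.
\end{proof}

\begin{proposition}\label{examples}
Let $1\le c<r$, $k\ge1$ and $N\ge2$ be integers with
\begin{equation}\label{numerical}
(r+1)(\lceil N/k\rceil-1)\ge cN.
\end{equation}
Let $F$ be of type $N$. Assume that $q(F)=0$, or that $F$ is an elliptic curve and $N=k+1$. Then there is a smooth variety $V$ of dimension $r-c+\dim F$ with
\[\oq(V)=r(V)=r,\qquad\dim a_V(V)=r-c,\qquad\oP_1(V)=\dots=\oP_k(V)=1.\]
In particular, if $\dim F=c$, then $k(r)>k$.
\end{proposition}

\begin{proof}
By \eqref{numerical}, there are integers $0\le a_i<N/k$ with $a_0+\dots+a_r=cN$. Let $W\subseteq\bP^{r-c}$ be the complement of $r+1$ general hyperplanes $H_i=\{l_i=0\}$. Its Albanese morphism is an embedding into $\bG_m^r$. Let $W'\to W$ be the $\mu_N$-torsor $y^N=\prod l_i^{a_i}$, where $y$ has degree $c$.

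If $\Omega$ generates $\omega_{\bP^{r-c}}(r-c+1)$, then $\omega=y\Omega/\prod l_i$ is a nowhere vanishing top form on $W'$. Let $\sigma$ span $H^0(F,\omega_F)$. Normalize the action on $F$ so that $\omega\wedge\sigma$ is invariant, and put $V=(W'\times F)/\mu_N$. This is a smooth fiber bundle over $W$ with fiber $F$.

The logarithmic forms and pluriforms on $V$ are the invariant ones on $W'\times F$. If $q(F)=0$, all invariant logarithmic one-forms come from $W$. The same holds in the elliptic case, where some $a_i$ equals $1$ and so $W'$ is connected. Hence $\Alb(V)\to\bG_m^r$ is an isogeny. This gives the values of $\oq(V)$, $r(V)$ and $\dim a_V(V)$.

An invariant pluriform of degree $j$ has the form $f\cdot(\omega\wedge\sigma)^j$, with $f$ a regular function on $W$. It is logarithmic exactly when $\operatorname{ord}_{H_i}f+ja_i/N\ge0$ for all $i$. Therefore
\[\oP_j(V)=h^0\Bigl(\bP^{r-c},\cO\bigl(\textstyle\sum_i\lfloor ja_i/N\rfloor\bigr)\Bigr),\]
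which equals $1$ for $j\le k$.
\end{proof}

Note that \eqref{numerical} holds as soon as
\begin{equation}\label{large}
kc\le r\qquad\text{and}\qquad N\ge k(r+1),
\end{equation}
because then $(r+1)(N/k-1)\ge cN+N/k-(r+1)\ge cN$.

\begin{proof}[Proof of Theorem \ref{B}]
The inequality is Theorem \ref{codim}. For sharpness, put $c=\lfloor r/k\rfloor$. If $c=0$, take $V=\bG_m^r$. Otherwise apply Proposition \ref{examples}, with $F$ from Lemma \ref{sylvester} of dimension so large that \eqref{large} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Since $r(V)\le\oq(V)$, Corollary \ref{D} gives
\begin{equation}\label{upper}
k(d)\le\max\Bigl\{\nu(e),\ \Bigl\lfloor\frac d{e+1}\Bigr\rfloor+1\Bigr\}\qquad\text{for every }e\ge0.
\end{equation}
The cases $e=0$ and $e=1$ give the inequality in (1). For each $e$ we get $\limsup k(d)/d\le1/(e+1)$, which proves (3).

For (2), put $c=\lceil\log_2\log_2d\rceil+1$ and $k=\lfloor d/c\rfloor$, so that $2\le c<d$. The variety of Lemma \ref{sylvester} has $N\ge2^{2^c}\ge d^2\ge k(d+1)$. By \eqref{large} and Proposition \ref{examples}, $k(d)\ge k+1>d/c$.

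It remains to prove the equalities in (1). An elliptic curve minus a point shows that $k(1)\ge2$. For the other dimensions, apply Proposition \ref{examples} with $r=d$ and the following data, which satisfy \eqref{numerical}.
\[
\begin{array}{l|c|c|c|c}
d&F&c&k&N\\\hline
2&\text{elliptic}&1&2&3\\
3,\ 4&\text{elliptic}&1&3&4\\
5,\dots,11&\text{elliptic}&1&5&6\\
13,15,\dots,27&\text{K3}&2&(d-1)/2&(d+1)/2\\
12,14,16,18,20,24,26&\text{K3}&2&d/2&d+1\\
22&\text{K3}&2&11&34
\end{array}
\]
In each row $k(d)\ge k+1$. This equals the upper bound, except when $d=4$.
\end{proof}

The row $d=5$ also shows that the number $\nu(1)=6$ in Theorem \ref{C} cannot be lowered.

\begin{remark}\label{final}
Some form of the index theorem is necessary for Theorem \ref{A}(3). Indeed, suppose that in one dimension $c$ there were varieties of type $N$ with $q=0$ for arbitrarily large $N$. Then \eqref{large} would give $k(d)>d/c$ for all $d>c$.

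In the other direction, our proof gives no explicit bound on $\nu(e)$ for $e\ge2$. The examples of \cite{ETW} suggest that $\log_2\log_2\nu(e)\le(1+o(1))e$. If this holds, then \eqref{upper} and Theorem \ref{A}(2) give $k(d)\sim d/\log_2\log_2d$. We have not proved this.
\end{remark}

\end{document}
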